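\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\nor}{\mathbf{n}}
\newcommand{\dds}{\partial_s|_{0}\,}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Groupoid symmetry by the chain rule]
{Groupoid symmetry in general relativity\\ by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C05 (Primary); 58H05 (Secondary)}
\keywords{Constraints, hypersurface deformations, groupoid, Lie
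algebroid, normal exponential map, diffeology}

\begin{abstract}
Blohmann, Fernandes, and Weinstein showed that the Poisson brackets of
the constraints of general relativity reappear in the Lie algebroid of
a groupoid made of pairs of space-like hypersurfaces. We give a short
proof of their theorem. It rests on one application of the chain rule,
to the normal exponential map of a moving hypersurface. Pulling back
the metric by this map gives the anchor, and pulling back a function
gives the bracket. The proof uses no genericity argument, no
description of the tangent spaces of the base, and no extrinsic
curvature.
\end{abstract}

\maketitle

\section{Introduction}

Initial data for the vacuum Einstein equations on a manifold $\Sigma$
consist of a riemannian metric $\gamma$ and its conjugate momentum,
subject to constraints. Integrating the constraints against a vector
field $X\in\calX\Sigma$ and a function $\phi\in\calF\Sigma$ produces a
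function $C_{(X,\phi)}$ on phase space. The Poisson bracket of two such
functions is of the same form \cite{DeWitt,Katz}, with the labels
combining by the rule
\begin{equation}
\label{eq:bracket}
 [(X,\phi),(Y,\psi)]
 =\bigl([X,Y]+\phi\grad_\gamma\psi-\psi\grad_\gamma\phi,\;
 X\cdot\psi-Y\cdot\phi\bigr).
\end{equation}
Because $\gamma$ occurs on the right, this rule does not make
$\calX\Sigma\oplus\calF\Sigma$ into a Lie algebra.

Blohmann, Fernandes, and Weinstein \cite{BFW} found a groupoid which
accounts for it. The objects, called $\Sigma$-universes, are spacetimes
containing a space-like copy of $\Sigma$, taken up to isometry. The
morphisms, called $\Sigma$-evolutions, are spacetimes containing two
such copies. Their main theorem \cite[Theorem~2.12]{BFW} says that the
Lie algebroid is a trivial bundle with fibre
$\calX\Sigma\oplus\calF\Sigma$, that the anchor is the Lie derivative
of the metric along certain ``gaussian'' vector fields, and that
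constant sections obey \eqref{eq:bracket}. They reach the bracket
indirectly. They compute the anchor, argue that it is injective over a
dense set of universes because a generic metric has no Killing fields,
and recover the bracket of two sections from that of their anchors.

The aim of this paper is to prove the same theorem directly. Each
source fibre of the groupoid is the space of space-like embeddings $j$
of $\Sigma$ in one fixed spacetime $(M,g)$, so the metric never has to
be varied. Attached to $j$ is its normal exponential map $E_j$. When
$j$ moves, the chain rule gives a vector field $v$ such that
\[
 \partial_s\, E_{j}^*T=\Lie_v\, E_{j}^*T
\]
for every covariant tensor field $T$ on $M$. For $T=g$ this equation is
the formula for the anchor, and it also forces $v$ to be gaussian. For
$T$ a function it gives the bracket.

Section~\ref{sec:universes} contains the whole proof and ends with the
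statement, Theorem~\ref{thm:main}. We do not assume that $\Sigma$ is
compact, and we quote no result from \cite{BFW}. As in that paper,
tangent vectors to a space of embeddings are understood to be vector
fields along the embeddings; Appendix~\ref{sec:diffeology} comments on
this convention.

The idea of obtaining \eqref{eq:bracket} by commuting deformations of a
hypersurface in a fixed spacetime is due to Teitelboim
\cite{Teitelboim}, and gaussian vector fields come from \cite{BFW}.
What we add is the observation that one differentiation yields the
gaussian vector field, the anchor, and the bracket together.
Sections~\ref{sec:discussion} and~\ref{sec:history} compare this with
earlier arguments.

\section{Universes}
\label{sec:universes}

\subsection{$\Sigma$-universes}

Fix a nonempty manifold $\Sigma$. Following \cite{BFW}, we call a
connected lorentzian manifold $(M,g)$ of dimension $\dim\Sigma+1$ a
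{\bf spacetime}. A $\Sigma$-{\bf space} in $M$ is a proper space-like
embedding $i$ of $\Sigma$, together with a choice of unit normal field
$\nor_i$. We write $\calS M$ for the set of $\Sigma$-spaces in $M$.
Isometries act on $\Sigma$-spaces, normals included.

\begin{dfn}
A $\Sigma$-{\bf universe} is the isometry class $[i]$ of a triple
$(M,g,i)$ with $i\in\calS M$. A $\Sigma$-{\bf evolution} is the
isometry class $[j,i]$ of a quadruple $(M,g,j,i)$ with
$j,i\in\calS M$. The sets of these classes are denoted by
$\calU\Sigma$ and $\calE\Sigma$.
\end{dfn}

A family $(M_p,g_p,i_p)$, indexed by an open subset $P$ of a euclidean
space, is {\bf smooth} if the $M_p$ are the slices of an open subset of
$\overline M\times P$ for some manifold $\overline M$, and $g_p$,
$i_p$, $\nor_{i_p}$ are jointly smooth in $p$ and their arguments.
The plots of $\calU\Sigma$ are the parametrizations locally represented
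by smooth families. The plots of $\calE\Sigma$ are defined in the same
way with two $\Sigma$-spaces, and those of $\calS M$ with $(M,g)$ held
fixed.

We need the familiar rigidity of isometries, with parameters.

\begin{lemma}
\label{lem:rigid}
Let $(M_p,g_p,i_p)$ and $(M'_p,g'_p,i'_p)$ be smooth families with
$[i_p]=[i'_p]$ for all $p$. Then the isometry $\Psi_p$ taking $i_p$ to
$i'_p$ is unique, and $\Psi_p(m)$ is smooth in $(m,p)$.
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and a basis of $T_x\Sigma$. Together with the normal,
it gives a frame at $i_p(x)$. Let $D_p(\xi_1,\dots,\xi_k)$ be the
endpoint of the broken geodesic from $i_p(x)$ whose successive
segments, each traversed in unit time, have velocities
$\xi_1,\dots,\xi_k\in\reals^{\dim\Sigma+1}$ in the parallel transport
of this frame. It is smooth in $(\xi,p)$ on an open domain. Define
$D'_p$ likewise. Any isometry taking $i_p$ to $i'_p$ matches the two
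frames, so $\Psi_p\circ D_p=D'_p$.

Since $M_{p_0}$ is connected, any of its points can be written as
$m=D_{p_0}(\xi_1,\dots,\xi_{k-1},0)$. Freeze $\xi_1,\dots,\xi_{k-1}$.
Then $D_p$ is an exponential map in $\xi_k$, so
$(\xi_k,p)\mapsto(D_p,p)$ is a local diffeomorphism at $(0,p_0)$. Thus
$\Psi_p=D'_p\circ D_p^{-1}$ near $(m,p_0)$, which proves both claims.
\end{proof}

\subsection{$\Sigma$-evolutions}

\begin{prop}
\label{prop:groupoid}
With target $l[j,i]=[j]$, source $r[j,i]=[i]$, and product
$[k,j][j,i]=[k,i]$, the set $\calE\Sigma$ is a diffeological groupoid
over $\calU\Sigma$. For $i\in\calS M$, the map $j\mapsto[j,i]$ is a
diffeomorphism from $\calS M$ to $r^{-1}[i]$, and the orbit of $[i]$ is
$\{[j]\mid j\in\calS M\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rigid}, an evolution with source $[i]$ has exactly
one representative of the form $(M,g,j,i)$, and $j$ depends smoothly on
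parameters whenever the evolution and $(M,g,i)$ do. Holding $(M,g,i)$
fixed gives the diffeomorphism, and applying $l$ gives the orbit. For
the same reason, a composable string of evolutions can be written,
uniquely and smoothly in parameters, in the spacetime representing its
last term. Hence the product is well defined and smooth, and the axioms
follow from those of the pair groupoid of $\calS M$. The remaining
structure maps only forget, repeat, or exchange $\Sigma$-spaces, so
they are smooth.
\end{proof}

The fibre of the Lie algebroid $A\calE\Sigma$ over $[i]$ is the tangent
space to $r^{-1}[i]$ at the unit, that is, to $\calS M$ at $i$. Its
elements are the velocity fields $\dds i_s$ of smooth paths in
$\calS M$ with $i_0=i$. Its plots are locally given by velocity fields
along a smooth family $i_p$ which are jointly smooth on
$\Sigma\times P$.

\begin{prop}
\label{prop:trivial}
The map $([i],X,\phi)\mapsto di(X)+\phi\,\nor_i$ is an isomorphism from
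the trivial bundle $\calU\Sigma\times(\calX\Sigma\oplus\calF\Sigma)$ to
$A\calE\Sigma$.
\end{prop}

\begin{proof}
The isomorphism $di\oplus\nor_i$ from $T\Sigma\oplus\reals$ to $i^*TM$
commutes with isometries, and both it and its inverse are smooth in
families. So we need only check that each section $\xi$ of $i^*TM$ is
a velocity field. For compact $\Sigma$, take $i_s=\exp(s\xi)$. In
general, write $\xi$ as a locally finite sum of compactly supported
sections $\xi_k$, and take
\[
 i_s=\exp\Bigl(\sum\nolimits_k\epsilon_k\sin(s/\epsilon_k)\,\xi_k\Bigr).
\]
This path has velocity $\xi$, and for small enough $\epsilon_k>0$ it
stays in any given neighborhood of $i$ in the strong $C^1$ topology. In
that topology the proper embeddings form an open set
\cite[Chapter~2, \S1]{Hirsch}, and being space-like is an open
condition. The normal extends along the path by continuity.
\end{proof}

Right translations send $[j,i]$ to $[j,i']$, so they act as the
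identity on $\calS M$. The right-invariant vector field determined by a
constant section $a=(X,\phi)$ is therefore
\begin{equation}
\label{eq:V}
 V_a(j)=dj(X)+\phi\,\nor_j,\qquad j\in\calS M .
\end{equation}
The {\bf anchor} $\rho$ is the derivative of $l$: it sends the velocity
of $i_s$ to the tangent vector of the path $[i_s]$. The {\bf bracket}
is given by
\begin{equation}
\label{eq:defbracket}
 V_{[a,b]}=V_bV_a-V_aV_b .
\end{equation}
Here both sides act on the functions $f_x(j)=f(j(x))$, for
$f\in\calF M$ and $x\in\Sigma$, which suffice to determine a vector
field on $\calS M$. The order of the factors is the one produced by the
adjoint action, which \cite{BFW} uses to define the bracket (see
Appendix~\ref{sec:diffeology}).

\subsection{Gaussian metrics and vector fields}

The terms in which the anchor is expressed are those of \cite{BFW}. The
{\bf normal exponential map} of $j\in\calS M$ is
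\[
 E_j(x,t)=\exp\bigl(t\,\nor_j(x)\bigr),
\]
defined on an open neighborhood of $\Sigma\times\{0\}$ in
$\Sigma\times\reals$. Along $t=0$, its derivative sends
$X+\phi\,\partial_t$ to $dj(X)+\phi\,\nor_j$. The tensor $g_j=E_j^*g$
depends only on $[j]$ and is called the {\bf gaussian representation}
of $[j]$. The $t$-lines are unit speed geodesics normal to $j$, so the
Gauss lemma \cite[\S3.3]{Wald} gives
\begin{equation}
\label{eq:gauss}
 g_j(\partial_t,\,\cdot\,)=-dt .
\end{equation}
The tangent vector to a path $[i_s]$ is represented, correspondingly,
by $\dds g_{i_s}$. This derivative exists at each point of the domain
of $E_{i_0}$, because the set of $(x,t,s)$ where $E_{i_s}(x,t)$ is
defined is open.

Now fix $i\in\calS M$. Choose an open neighborhood $U$ of
$\Sigma\times\{0\}$ on which $E_i$ is a local diffeomorphism and which
meets each $t$-line in an interval. On $U$ we have
$g_i=\gamma_t-dt\otimes dt$, where $\gamma_t$ is riemannian and
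$\gamma_0=\gamma=i^*g$.

\begin{dfn}
A vector field $v$ on $U$ is {\bf gaussian} if
$(\Lie_vg_i)(\partial_t,\,\cdot\,)=0$.
\end{dfn}

Write $v=X_t+\phi_t\,\partial_t$, with $X_t$ tangent to $\Sigma$. By
\eqref{eq:gauss}, in product coordinates,
\[
 (\Lie_vg_i)(\partial_t,\,\cdot\,)=g_i(\partial_tv,\,\cdot\,)-d\phi_t ,
\]
where $d$ is the differential on $U$. The $dt$-component of the right
side is $-2\,\partial_t\phi_t$. So $v$ is gaussian exactly when
$\phi_t=\phi$ is independent of $t$ and
$\partial_tX_t=\grad_{\gamma_t}\phi$. Thus $X+\phi\,\partial_t$, given
along $t=0$, has one and only one {\bf gaussian extension},
\begin{equation}
\label{eq:G}
 G(X,\phi)=X+\int_0^t\grad_{\gamma_\tau}\phi\;d\tau+\phi\,\partial_t .
\end{equation}

\subsection{Moving the normal exponential map}

\begin{prop}
\label{prop:chain}
Let $i_s$ be a smooth path in $\calS M$ with $i_0=i$ and velocity
$di(X)+\phi\,\nor_i$. For every function or covariant tensor field $T$
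on $M$,
\begin{equation}
\label{eq:chain}
 \dds E_{i_s}^*T=\Lie_{G(X,\phi)}\,E_i^*T\qquad\text{on }U .
\end{equation}
\end{prop}

\begin{proof}
Define a vector field $v$ on $U$ by $dE_i(v)=\dds E_{i_s}$. Near any
point of $U$ and for small $s$, we have $E_{i_s}=E_i\circ h_s$, where
$h_0$ is the identity and $\dds h_s=v$. Hence \eqref{eq:chain} holds
with $v$ in place of $G(X,\phi)$. Take $T=g$ and insert $\partial_t$.
By \eqref{eq:gauss} the left side becomes $\dds(-dt)=0$, so $v$ is
gaussian. Since $E_{i_s}(x,0)=i_s(x)$, it equals $X+\phi\,\partial_t$
along $t=0$. Therefore $v=G(X,\phi)$.
\end{proof}

\subsection{The bracket and the anchor}

Let $a=(X,\phi)$ and $b=(Y,\psi)$ be constant sections, and put
$v=G(X,\phi)$ and $w=G(Y,\psi)$. Let $i_s$ be any path through $i$ with
velocity $V_a(i)$.

Taking $T=g$ in \eqref{eq:chain} gives the anchor:
\[
 \rho(a)[i]=\dds g_{i_s}=\Lie_v\,g_i .
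\]

Next take $T$ to be a function $f$, and put $F=E_i^*f$. By
\eqref{eq:V},
\begin{equation}
\label{eq:Vf}
 (V_bf_x)(j)=\bigl((Y+\psi\,\partial_t)\,E_j^*f\bigr)(x,0),
\end{equation}
and the operator $Y+\psi\,\partial_t$ does not depend on $j$. Set
$j=i_s$ and differentiate. Since $w=Y+\psi\,\partial_t$ along $t=0$,
equation \eqref{eq:chain} gives
\[
 (V_aV_bf_x)(i)=\bigl((Y+\psi\,\partial_t)\,vF\bigr)(x,0)=(wvF)(x,0),
\]
whichever path was chosen. Exchanging $a$ and $b$ and subtracting, we
get
\[
 \bigl((V_bV_a-V_aV_b)f_x\bigr)(i)=\bigl([v,w]F\bigr)(x,0).
\]
Comparison with \eqref{eq:Vf} shows that $[a,b]$ exists, and that its
value at $[i]$ is the restriction of $[v,w]$ to $t=0$. By
\eqref{eq:G}, this restriction is
\[
 [X,Y]+\phi\grad_\gamma\psi-\psi\grad_\gamma\phi
 +(X\cdot\psi-Y\cdot\phi)\,\partial_t ,
\]
which is \eqref{eq:bracket}. Together with
Propositions~\ref{prop:groupoid} and~\ref{prop:trivial}, this proves
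the theorem.

\begin{thm}[Blohmann, Fernandes, Weinstein]
\label{thm:main}
The set $\calE\Sigma$ is a diffeological groupoid over $\calU\Sigma$,
and its orbits are the sets $\{[j]\mid j\in\calS M\}$, for spacetimes
$(M,g)$ containing a $\Sigma$-space. Splitting velocities into
tangential and normal parts identifies its Lie algebroid
$A\calE\Sigma$ with
$\calU\Sigma\times(\calX\Sigma\oplus\calF\Sigma)$. In the gaussian
representation, the anchor at $[i]$ is
\[
 \rho(X,\phi)[i]=\Lie_{G(X,\phi)}\,g_i .
\]
The bracket of two constant sections has at $[i]$ the value
\eqref{eq:bracket}, with $\gamma=i^*g$.
\end{thm}

\begin{rmk}
The signs are those of \cite[Theorem~2.12]{BFW}. For a function $h$ on
$\calU\Sigma$ we have $V_{hb}=(h\circ l)V_b$, so
\eqref{eq:defbracket} gives $[a,hb]=h[a,b]-(\rho(a)h)\,b$. The Leibniz
rule thus takes its customary form with $-\rho$, which is the sign used
in \cite{BFW} in the computation preceding the theorem. One may instead
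keep $\rho$ and reverse the sign of the bracket.
\end{rmk}

\section{Discussion: what the proof avoids}
\label{sec:discussion}

The Gauss lemma and the extension \eqref{eq:G} are needed already to
state the formula for the anchor. Beyond them, the computation of both
anchor and bracket consists of Proposition~\ref{prop:chain} and two
choices of $T$.

Four steps of \cite{BFW} have dropped out: the description of the
tangent spaces of $\calU\Sigma$ by extension of isotopies, the formula
for the action of gaussian vector fields on symmetric $2$-forms, the
comparison of brackets through the anchor, and the density of metrics
without Killing fields. Since no metric is perturbed, a symmetric
spacetime is treated like any other, and the proof applies unchanged to
any isometry-invariant class of spacetimes, such as the vacuum
solutions.

The classical computation on the space of embeddings finds the
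covariant derivative of the unit normal and then cancels the terms
containing the extrinsic curvature. It yields the bracket, but the
anchor, which is the variation of the entire gaussian metric, is left
to a second computation. Our argument shows that the second computation
makes the first unnecessary. Under $E_j$ the normal corresponds to
$\partial_t$ for every $j$, so in \eqref{eq:Vf} there is nothing to
differentiate except $E_j$.

Finally, it is shown in \cite{BFW} that gaussian vector fields are not
closed under the Lie bracket. This causes no difficulty here, because
$[v,w]$ is used only along $t=0$.

\section{Some history}
\label{sec:history}

The relations \eqref{eq:bracket} were computed from the constraints by
Katz \cite{Katz} and, in integrated form, by DeWitt \cite{DeWitt}.
Teitelboim \cite{Teitelboim} derived them from the geometry of
hypersurfaces. That approach was developed by Kucha\v{r} \cite{Kuchar}
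and by Hojman, Kucha\v{r}, and Teitelboim \cite{HKT}; for recent
accounts see Giulini \cite[\S8.1]{Giulini} and Barbero,
Margalef-Bentabol, and Villase\~nor \cite{BMV}. The vector fields
\eqref{eq:V} and their commutators belong to this literature.

The groupoid, the gaussian extension, and the Lie bracket of two
gaussian vector fields are all in \cite{BFW}. Bojowald, Brahma,
B\"uy\"uk\c{c}am, and D'Ambrosio \cite{BBBD} extracted the last two as
a concise derivation of \eqref{eq:bracket} and extended it to
non-standard normals. G{\l}owacki \cite{Glowacki} approached the
bracket through vector fields on the groupoid, as we do, but with a
different diffeology, which leads him to a different bundle. Blohmann
and Weinstein \cite[\S11.6]{BW} and Aintablian and Blohmann \cite{AB}
view the construction as the reduction of an action groupoid, and
\cite{AB} gives a general theory of differentiation for groupoid
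objects.

The tools used above are also known. Varying a pull-back by a moving
map is the standard device of the extended phase space of Donnelly and
Freidel \cite{DF}. Brackets of metric-dependent vector fields go back
to Bergmann and Komar \cite{BK}; the correction terms in their bracket
are absent here because the values of $v$ and $w$ along $t=0$ do not
depend on the metric. The broken geodesics in Lemma~\ref{lem:rigid} are
those of the Cartan--Ambrose theorem \cite{Ambrose}.

\appendix
\section{Diffeology}
\label{sec:diffeology}

This appendix is not used in the proof. It compares our description of
the Lie algebroid with the general notions in \cite[Appendix~A]{BFW}.

\subsection{Tangent vectors}

In that appendix, two paths have the same $1$-jet if they factor
through one plot by curves with the same $1$-jet. For a path
$[j_s,i_s]$ in $\calE\Sigma$ starting at a unit, the difference of the
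velocities of $j_s$ and $i_s$ is independent of the representing
family, by Lemma~\ref{lem:rigid}. By the chain rule, it depends only on
the $1$-jet. In particular, the $1$-jet of a path in an $r$-fibre
determines its velocity field.

For compact $\Sigma$ the converse is easy. Two paths with the same
velocity can be written, for small $s$, as $\exp(\xi_s)$ and
$\exp(\xi_s+s^2\eta_s)$, with $\xi_s$ and $\eta_s$ smooth families of
sections of $i^*TM$ and $\xi_0=0$. They factor through the plot
$\exp(\xi_s+u\eta_s)$ by the tangent curves $u=0$ and $u=s^2$. For
noncompact $\Sigma$, the identification of tangent vectors with
velocity fields is stated in \cite{BFW} for mapping spaces and applied
there to $\Sigma$-spaces without further argument. We have taken it as
the definition of tangency, and we do not examine whether the jet
relation could be finer in that case.

\subsection{Bisections}

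In \cite{BFW}, the bracket $[a,b]$ is defined as
$\dds\mathrm{Ad}_{\beta_s}b$ whenever $a$ is tangent to a path
$\beta_s$ of bisections through the identity. Left translation by
$\beta_s$ is a path of diffeomorphisms of $\calS M$ with velocity
$V_a$, and it carries $V_b$ to $V_{\mathrm{Ad}_{\beta_s}b}$. In other
words,
\[
 (V_{\mathrm{Ad}_{\beta_s}b}\,f_x)\circ\beta_s=V_b(f_x\circ\beta_s).
\]
Differentiating at $s=0$ gives $V_{[a,b]}f_x+V_aV_bf_x=V_bV_af_x$. So
\eqref{eq:defbracket} agrees with that definition, sign included,
wherever the latter applies.

\end{document}
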